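\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks

\begin{document}

\title[The doubly critical double phase equation]{Existence and nonexistence of entire solutions for the doubly critical double phase equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the double phase equation in $\R^N$ with exponents $p<q$, weight $|x|^{-b}$, and the sum of the two critical powers as its right-hand side. Perera and Winkert asked whether it has a nontrivial radial solution of finite energy. We show that both answers occur. For any $p$, $q$ and $b$, a positive solution exists in all sufficiently high dimensions. In every dimension, there are infinitely many positive solutions if $q+b$ is close to $p$, and there is no nontrivial radial solution, even a sign-changing one, if $q+b$ is close to $N$. The results include the $(p,q)$-Laplacian.
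\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with radial solutions of finite energy of the equation
\begin{equation}\label{eq}
-\operatorname{div}\left(|\nabla u|^{p-2}\nabla u+|x|^{-b}|\nabla u|^{q-2}\nabla u\right)=|u|^{p^*-2}u+|u|^{q^*-2}u\quad\text{in }\R^N,
\end{equation}
where $1<p<q$, $b\ge0$, $q+b<N$, and
$$p^*:=\frac{Np}{N-p},\qquad q^*:=\frac{Nq}{N-q-b}$$
are the critical exponents of the two phases.

Energies with density $|\nabla u|^p+a(x)|\nabla u|^q$ go back to Zhikov \cite{Z}. Their critical growth was identified by Ho and Winkert \cite{HW}, see also \cite{CD}. It is $|u|^{p^*}+a(x)^{q^*/q}|u|^{q^*}$, with $b=0$ in the definition of $q^*$. Ha and Ho \cite{HH} extended the concentration-compactness principle of Lions \cite{L} to this growth and obtained multiplicity results in bounded domains for small parameters. Problems of Brezis--Nirenberg type are treated in \cite{CP,HPS}. Equation \eqref{eq} with $b=0$ is the blow-up limit of these problems in which both phases survive. Indeed, let $a$ be Lipschitz, $q/p<1+1/N$ and $a(x_n)=\lambda_n^{N(q/p-1)}\to0$. Then the rescaling $\lambda_n^{(N-p)/p}u(x_n+\lambda_n\,\cdot)$ replaces $a$ by a coefficient that tends to $1$ locally uniformly.

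For a single phase, the positive radial solution is unique up to dilations \cite{GV}. Filippucci, Pucci and Robert \cite{FPR} solved a $p$-Laplace equation with two critical terms that share one scaling, which the terms in \eqref{eq} do not. For other $(p,q)$-Laplace equations in $\R^N$ we refer to \cite{MNS,ZZ}. The closest work is that of Perera and Winkert \cite{PW}. They proved that there is no nontrivial radial solution if either power is removed from \eqref{eq}, and that every radial solution of \eqref{eq} satisfies
\begin{equation}\label{PW}
\int_{\R^N}|\nabla u|^p\diff x=\int_{\R^N}|u|^{p^*}\diff x,\qquad \int_{\R^N}|x|^{-b}|\nabla u|^q\diff x=\int_{\R^N}|u|^{q^*}\diff x.
\end{equation}
They left it as an open problem whether \eqref{eq} has a nontrivial radial solution. By \eqref{PW}, the energy of such a solution is at least the sum of the two single-phase compactness thresholds, whereas the Palais--Smale condition already fails at the smaller one.

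We prove that the answer depends on the exponents. For each triple $(p,q,b)$ it is affirmative in all but finitely many dimensions. For each $N$ and $p$ there are infinitely many positive solutions at one end of the range $p<q+b<N$, and there is no nontrivial radial solution at the other end.

In \cite{HH}, as here, each phase is paired with its own critical power. Comparing the localized equation with a Sobolev inequality then shows that every concentration carries a definite amount of energy. We carry out a similar comparison in the variable $\ln|x|$, with Hardy's inequality, and combine it with two local Poho\v zaev identities, one for each pair. The identities decide whether one concentration must be followed by another, or cannot be. Our phase plane variables are those of \cite{BG}. Finding ground states by counting oscillations in a shooting argument is an idea known from semilinear equations, see \cite{BFP,CL}.

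Section~\ref{Main} states the results, and Section~\ref{Pre} collects the properties of radial solutions that we need. The existence results (Theorems~\ref{T1} and \ref{T2}) are proved in Section~\ref{Ex}, and the nonexistence result (Theorem~\ref{T3}) in Section~\ref{Non}.

\section{Main Results}\label{Main}

Our standing assumption is
\begin{itemize}
\item[$(\mathcal H)$] $1<p<q$, $b\geq 0$ and $q+b<N$.
\end{itemize}
We write $s':=s/(s-1)$ for an exponent $s$, $B(u):=|u|^{p^*-2}u+|u|^{q^*-2}u$, and
$$\kappa_1:=\frac{N}{p^*}=\frac{N-p}{p},\qquad \kappa_2:=\frac N{q^*}=\frac{N-q-b}{q},\qquad \delta:=\kappa_1-\kappa_2>0.$$
Let $\mathcal D$ be the space of radial functions in the completion of $C_c^\infty(\R^N)$ for the norm $\|\nabla u\|_p+\||x|^{-b/q}\nabla u\|_q$. On $\mathcal D$ we have the Sobolev inequality and the Bliss inequality
\begin{equation}\label{Bliss}
\|u\|_{q^*}^q\le C\int_{\R^N}|x|^{-b}|\nabla u|^q\diff x,
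\end{equation}
see \cite{Bl,PW}. As in \cite{PW}, a \emph{radial solution} of \eqref{eq} is a critical point in $\mathcal D$ of
$$\mathcal E(u):=\int_{\R^N}\left(\frac{|\nabla u|^p}{p}+\frac{|\nabla u|^q}{q|x|^b}-\frac{|u|^{p^*}}{p^*}-\frac{|u|^{q^*}}{q^*}\right)\diff x.$$

\subsection{The existence of solutions}
The first result places no restriction on the gap between the phases.

\begin{theorem}\label{T1}
Let $1<p<q$ and $b\ge0$. Then there exists $N_0>q+b$ such that \eqref{eq} has a positive radial solution for every $N\ge N_0$.
\end{theorem}

When the phases are close, there are infinitely many solutions in any dimension.

\begin{theorem}\label{T2}
Let $1<p<N$. There exist $\eps_0,c,C>0$, depending only on $N$ and $p$, with the following property. If $(\mathcal H)$ holds and $q+b<p+\eps_0$, then for every integer $k\geq1$ equation \eqref{eq} has a positive, decreasing radial solution $u_k$ such that $r^{\kappa_1}u_k(r)$ has exactly $k$ local maxima and
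$$ck\le\mathcal E(u_k)\le Ck.$$
\end{theorem}

\subsection{The nonexistence of solutions}
The last result covers sign-changing solutions as well.

\begin{theorem}\label{T3}
Let $1<p<N$. There exists $\eps_1>0$, depending only on $N$ and $p$, such that if $(\mathcal H)$ holds and $q+b>N-\eps_1$, then $0$ is the only radial solution of \eqref{eq}.
\end{theorem}

\begin{example}\rm
The equation $-\Delta u-\Delta_qu=u^5+|u|^{q^*-2}u$ in $\R^3$, with $2<q<3$, has infinitely many positive radial solutions for $q$ near $2$, and no nontrivial radial solution for $q$ near $3$.
\end{example}

\begin{remark}\rm
We do not determine the exact boundary between existence and nonexistence, and we give no values for $N_0$, $\eps_0$ and $\eps_1$.
\end{remark}

\section{The Radial Equation}\label{Pre}

\subsection{The balance of the two phases}
We call $u\in C^1[0,R)$ a \emph{regular solution} if
\begin{equation}\label{ode}
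F(r):=-r^{N-1}\left(|u'|^{p-2}u'+r^{-b}|u'|^{q-2}u'\right)=\int_0^rs^{N-1}B(u)\diff s,\qquad 0<r<R.
\end{equation}
Functions of $r$ are also regarded as functions of $t=\ln r$. A dot denotes $\diff/\diff t$, and integrals written without a differential are taken in $t$. We set
\begin{gather*}
v_i:=r^{\kappa_i}|u|,\quad e_1:=r^N|u'|^p,\quad e_2:=r^{N-b}|u'|^q,\quad g_1:=v_1^{p^*},\quad g_2:=v_2^{q^*},\\
Z:=uF,\qquad H:=\frac{e_1}{p'}+\frac{e_2}{q'}+\frac{g_1}{p^*}+\frac{g_2}{q^*},\qquad H_i:=H-\kappa_iZ.
\end{gather*}
Thus $e_i$ and $g_i$ are the densities in $t$ of the four integrals in \eqref{PW}, up to a constant factor. Note that
\begin{equation}\label{rel}
v_2=e^{-\delta t}v_1,\qquad e_2=e^{-q\delta t}e_1^{q/p},\qquad |Z|=v_1e_1^{1/p'}+v_2e_2^{1/q'}.
\end{equation}

\begin{lemma}\label{L.id}
For a regular solution, $H$ and $Z$ tend to $0$ as $t\to-\infty$, the function $r^{-N}H$ is nonincreasing, and
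\begin{equation}\label{id}
\dot Z=g_1+g_2-e_1-e_2,\qquad \dot H_1=\delta(e_2-g_2),\qquad \dot H_2=\delta(g_1-e_1).
\end{equation}
\end{lemma}
\begin{proof}
The limits and the first identity follow from \eqref{ode}. Expressed in $(r,u,F)$, the function $H/r$ is the $C^1$ Hamiltonian of the radial Lagrangian of $\mathcal E$. Its derivative along a solution is therefore minus the partial derivative of the Lagrangian in $r$. This gives $\dot H=\kappa_1(g_1-e_1)+\kappa_2(g_2-e_2)\le NH$, and the other assertions follow.
\end{proof}

If $R=\infty$ and $u\to0$ at infinity, then $v_2(t)\le\int_t^\infty e^{-\kappa_2(\tau-t)}e_2(\tau)^{1/q}\diff\tau$, and similarly for $v_1$. Young's convolution inequality yields Hardy's inequalities
\begin{equation}\label{Hardy}
\kappa_1^p\int_t^\infty v_1^p\le\int_t^\infty e_1,\qquad \kappa_2^q\int_t^\infty v_2^q\le\int_t^\infty e_2,\qquad t\in[-\infty,\infty).
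\end{equation}

\begin{lemma}\label{L.weak}
A nontrivial radial solution $u$ of \eqref{eq} is a regular solution on $[0,\infty)$ with $u(0)\ne0$. Moreover, $v_i\to0$ and $H_i\to0$ as $t\to\infty$, for $i=1,2$.
\end{lemma}
\begin{proof}
For $h\ge1$ let $z:=(u-h)^+$ and $y(h):=\|z\|_1$. Testing with $z$ and using \eqref{Bliss}, we get $\|z\|_{q^*}^q\le C\|z\|_{q^*}^{q^*}+Ch^{q^*-1}y$. For large $h$ the first term on the right can be absorbed. Since $-y'=|\{u>h\}|$, H\"older's inequality gives
$$-y'\ge c\,h^{-q^*/q}y^\beta,\qquad \beta:=\frac{(q-1)q^*}{q(q^*-1)}<1.$$
If $y$ never vanished, integration over $(h,\infty)$ would give $y(h)\ge ch^{1-q^*}$. This contradicts $h^{q^*-1}y(h)\le\int_{\{u>h\}}u^{q^*}\diff x\to0$. The same applies to $-u$, so $u$ is bounded.

Radial test functions now give \eqref{ode} and $u\in C^1[0,\infty)$. If $u(0)=0$, then $r^{-N}H\to0$ as $r\to0$, and $u\equiv0$ by Lemma~\ref{L.id}. The pointwise bound preceding \eqref{Hardy} gives $v_i\to0$. Finally, $H_i$ and $\dot H_i$ are integrable by \eqref{rel}--\eqref{Hardy}, so $H_i\to0$.
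\end{proof}

\subsection{The shooting problem}
For $\alpha>0$ there is a unique regular solution $u^\alpha$ with $u^\alpha(0)=\alpha$ on a maximal interval $[0,R(\alpha))$ of positivity. It is strictly decreasing and depends continuously on $\alpha$ in $C^1$ on compact subintervals. Indeed, the inverse $\Psi(r,\cdot)$ of $w\mapsto w^{p-1}+r^{-b}w^{q-1}$ satisfies $(p-1)y\,\partial_y\Psi\le\Psi\le y^{1/(p-1)}$. Hence the integrated form of \eqref{ode} is a contraction near $r=0$, and afterwards $(u,F)$ solves a smooth system as long as $u>0$. If $R(\alpha)<\infty$, then $Z=0$ and $H>0$ at $r=R(\alpha)$.

On $(0,R(\alpha))$ we use the positive quantities
\begin{gather*}
X:=-\frac{\dot u}{u},\qquad Y:=\frac{\dot F}{F}=\frac{g_1+g_2}{Z},\qquad \theta:=\frac{e_2}{e_1+e_2},\qquad \phi:=\frac{g_2}{g_1+g_2},\\
W_1:=v_1^{p^*/p-1}=ru^{1/\kappa_1},\qquad W_2:=v_2^{q^*/q-1}=\big(ru^{1/\kappa_2}\big)^{1+b/q}.
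\end{gather*}
Then $\dot v_i=(\kappa_i-X)v_i$ and
\begin{equation}\label{dens}
e_1=(v_1X)^p,\quad e_2=(v_2X)^q,\quad g_1=(v_1W_1)^p,\quad g_2=(v_2W_2)^q,\quad ZX=e_1+e_2.
\end{equation}
By \eqref{ode} and the monotonicity of $u$, we have $Y\le N$. Also $X\to0$ as $t\to-\infty$, locally uniformly in $\alpha$. With $m:=p+(q-p)\theta$ and $\ell:=p^*+(q^*-p^*)\phi$, differentiation gives
\begin{equation}\label{sys}
\dot X=X\left(X+\frac{Y-N+m+b\theta}{m-1}\right),\qquad \dot Y=Y\big(N-Y-(\ell-1)X\big).
\end{equation}
The first equation can also be written as
\begin{equation}\label{Ric}
(m-1)Z\frac{\dot X}{X}=v_1^p\big(W_1^p-f_1(X)\big)+v_2^q\big(W_2^q-f_2(X)\big),
\end{equation}
where $f_1(X):=X^{p-1}(p\kappa_1-(p-1)X)$ and $f_2(X):=X^{q-1}(q\kappa_2-(q-1)X)$.

\begin{lemma}\label{L.shoot}
The following assertions hold for $u^\alpha$ on $(0,R(\alpha))$.
\begin{itemize}
\item[(i)] $\dot X\ge X(X-p'\kappa_1)$. Hence $R(\alpha)<\infty$ if and only if $X>p'\kappa_1$ somewhere, and $X$ increases from there on. In particular, $\mathcal C:=\{\alpha:R(\alpha)<\infty\}$ is open.
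\item[(ii)] $v_1^p,v_2^q\le\Lambda:=(2N^q)^N$. Moreover, $e_1\le(2\Lambda^{q^*/q}/\kappa_2)^{p'}$ for $t\ge0$.
\item[(iii)] Let $0<\lambda<\kappa_2$. If $W_1,W_2\le\lambda$ on $(-\infty,t]$, or if $\alpha\le1$ and $2W_1\le\lambda$ on $(-\infty,t]$, then $X<\lambda$ on $(-\infty,t]$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The inequality follows from \eqref{sys}. It makes $X$ blow up in finite time once $X>p'\kappa_1$. Conversely, $X$ is unbounded if $u$ reaches $0$.

(ii) Let $y:=\max\{v_1^p,v_2^q\}$. Where $X\le\kappa_1$ and $y\ge1$, we have $y^{1+1/N}\le g_1+g_2\le NZ\le2N^qy$. Where $X>\kappa_1$, both $v_i$ decrease. Thus $y\le\Lambda$. For $t\geq0$ it follows that
$$r^{\kappa_1}e_1^{1/p'}\le F=\int_{-\infty}^t\big(r^{\kappa_1}v_1^{p^*-1}+r^{\kappa_2}v_2^{q^*-1}\big)\le 2\Lambda^{q^*/q}r^{\kappa_1}/\kappa_2 .$$

(iii) At a first point where $X=\lambda$ we would have $\dot X\ge0$. But $f_1(\lambda)>\lambda^p$ and $f_2(\lambda)>\lambda^q$, and $g_2\le g_1$ if $\alpha\le1$. So the right-hand side of \eqref{Ric} is negative in both cases.
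\end{proof}

The critical points of $v_1$ are the zeros of $X-\kappa_1$. We will count them under the transversality condition
\begin{equation}\label{T}
|X-\kappa_1|\le c_1\quad\Longrightarrow\quad|\dot X|\ge c_1,
\end{equation}
where $0<c_1<\kappa_1/2$. It means that $X$ crosses the strip $|X-\kappa_1|\le c_1$ monotonically, in time at most $2$. In particular, the zeros are simple and persist under small changes of $\alpha$. By Lemma~\ref{L.shoot}(i), no new zero can appear near $r=R(\alpha)$ when $\alpha\in\mathcal C$.

\begin{lemma}\label{L.fin}
Suppose that $R(\alpha)=\infty$ and that, for all large $t$, \eqref{T} holds and $X\ne\kappa_1$. Then $u^\alpha$ is a radial solution of \eqref{eq}.
\end{lemma}
\begin{proof}
Eventually $X$ stays outside the strip. Since $v_1$ is bounded, $X\ge\kappa_1+c_1$ there, so $v_1$ and $v_2$ decay exponentially. From $Z>0$ and \eqref{id} we get $\int(e_1+e_2)\le\int(g_1+g_2)<\infty$. Cutting off and mollifying shows that $u^\alpha\in\mathcal D$, and \eqref{ode} gives $\mathcal E'(u^\alpha)=0$.
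\end{proof}

\section{Proofs of the Existence Results}\label{Ex}

\subsection{The case of high dimensions}
We begin with a criterion that is valid for all exponents.

\begin{lemma}\label{L.crit}
Let $(\mathcal H)$ hold. If $R(\alpha)=\infty$ for some $\alpha>0$, then \eqref{eq} has a positive radial solution.
\end{lemma}
\begin{proof}
Constants here do not depend on $\alpha$. By \eqref{rel} and Lemma~\ref{L.shoot}(ii),
\begin{equation}\label{late}
v_1+e_1\le C,\qquad e_2+v_2^q/v_1^p\le Ce^{-q\delta t}\qquad\text{for }t\ge0.
\end{equation}

We first show that every small $\alpha$ lies in $\mathcal C$. Since $v_2\le\min\{\alpha r^{\kappa_2},Cr^{-\delta}\}$, we have $\sup W_2<\kappa_2$ for small $\alpha$. If $R(\alpha)=\infty$, then \eqref{Hardy} gives $\int g_2<\int e_2$, so $H_1$ has a positive limit at infinity by \eqref{id}. The right-hand side of \eqref{Ric} is at least $pH_1$, because $q\kappa_2<p\kappa_1$ and $p/q'<q-1$. Together with \eqref{late}, this gives $\dot X\ge cX^2$ for large $t$, which is impossible on a half-line.

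Thus $\mathcal C$ is open, nonempty and different from $(0,\infty)$. Let $\bar\alpha\in(0,\infty)$ be an endpoint of a component $J$ of $\mathcal C$, so that $R(\bar\alpha)=\infty$. For $\alpha\in J$ we have $H_1>0$ at $r=R(\alpha)$. Hence $H_1\ge-Ce^{-q\delta t}$ for $t\ge0$, by \eqref{id} and \eqref{late}. By continuity, this bound also holds for $\bar\alpha$.

We claim that \eqref{T} holds for all $t\ge T$ and $\alpha\in J\cup\{\bar\alpha\}$, with suitable $T$ and $c_1$. Otherwise, along some sequence of pairs $(\alpha,t)$ we have $t\to\infty$, $X\to\kappa_1$ and $\dot X\to0$. Dividing \eqref{Ric} by $v_1^p$ and using \eqref{late}, we get $W_1\to\kappa_1$. Then $e_1$, $g_1$ and $\kappa_1Z$ tend to $\kappa_1^N$, and $H_1\to-\kappa_1^N/N$. This contradicts the lower bound for $H_1$.

Increase $T$ so that $X(T)\ne\kappa_1$ for $\bar\alpha$. For $\alpha\in J$ near $\bar\alpha$, the number of zeros of $X-\kappa_1$ in $(T,\ln R(\alpha))$ is finite and locally constant, hence constant. Since simple zeros persist, the number is finite for $\bar\alpha$ too. Lemma~\ref{L.fin} applies to $u^{\bar\alpha}$.
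\end{proof}

In the rest of this subsection $p,q,b$ are fixed and $N\to\infty$. The constants $c,C>0$ depend only on $p,q,b$. We fix $\eta\in(0,1)$, and then $\eps>0$, such that
\begin{equation}\label{eps}
(1-\eta)^{p-1}(q-p+1)>e^{p\eta},\qquad (1-\eps)e^{\eta^2}>1+3\eps,\qquad 1+\eps<q/p.
\end{equation}

\begin{lemma}\label{L.high}
For large $N$ there is $\alpha\le e^{CN}$ such that $\sup W_2\ge(1+3\eps)\kappa_2$ along $u^\alpha$.
\end{lemma}
\begin{proof}
Let first $b>0$, and take $\alpha=1$. By Lemma~\ref{L.shoot}(iii), as long as $W_1\le\kappa_2/4$ we have $\dot W_1\ge W_1/2$, and hence also $X<2W_1$. So $W_1$ reaches $\kappa_2/4$. At that point $u\ge e^{-\kappa_2}$ and $r\ge\kappa_2/4$. Thus $W_2\ge(\kappa_2/(4e))^{1+b/q}$, which suffices for large $N$.

Let now $b=0$, $\lambda:=(1-\eps)\kappa_2$ and $W:=\max\{W_1,W_2\}$. By Lemma~\ref{L.shoot}(iii), as long as $W\le\lambda$ we have $\dot W_i\ge\eps W_i$, and hence also $X<W$. So $W$ reaches $\lambda$ at a first time $t_0$, which depends continuously on $\alpha$, and $\alpha e^{-\kappa_2/\eps}\le u\le\alpha$ at that time. We can therefore choose $\alpha\le e^{CN}$ such that $u=1/N$ at $t_0$. Then $W_1(t_0)=\lambda$ and $W_2(t_0)=(1+o(1))\lambda$.

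For $t\in[t_0,t_0+\eta]$, as long as $u>0$, we have
$$W_2\le W_1\le e^\eta\kappa_2,\qquad \frac{(Nv_2)^q}{(Nv_1)^p}=\Big(\frac{Nu}{r}\Big)^{q-p}=o(1).$$
If $(1-\eta)\kappa_2\le X\le\kappa_2$, then $f_1(X)\ge(1-\eta)^{p-1}(q-p+1)\kappa_2^p$, and \eqref{Ric} and \eqref{eps} give $\dot X\le-cN^2$. Hence $X\le\kappa_2$ on the whole interval, and $X\le(1-\eta)\kappa_2$ after a time $O(1/N)$. Since $\dot W_2/W_2=1-X/\kappa_2$, we obtain $W_2(t_0+\eta)\ge(1-o(1))e^{\eta^2}\lambda$. The assertion follows from \eqref{eps}.
\end{proof}

To include points near a zero of $u$, we set $\mu:=\max\{u,|\dot u|/N\}$, $\hat v:=r^{\kappa_2}\mu$ and $\widehat W:=\hat v^{q^*/q-1}$. Note that $e_2\le(N\hat v)^q$.

\begin{lemma}\label{L.blow}
For each $\vartheta>0$ there is $L>1$ such that the following holds for all large $N$ and all $\alpha$. If $\widehat W(t)\ge(1+2\eps)\kappa_2$ and $X(t)\ge(1+\eps)\kappa_2$, then $e_2(t)\le\vartheta\,g_2(t-L/N)$.
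\end{lemma}
\begin{proof}
Consider any sequence $N\to\infty$ with such points $t$, and set $U(\sigma):=u(t+\sigma/N)/\mu(t)$ for $\sigma\le0$. Then $U(0)\le1$ and $c\le|U'(0)|\le1$. A suitable multiple $G$ of $F$ satisfies
\begin{gather*}
G=a_1e^{(1-p/N)\sigma}|U'|^{p-1}+a_2e^{(1-(q+b)/N)\sigma}|U'|^{q-1},\\
G'=e^\sigma\big(\beta_1U^{p^*-1}+\beta_2U^{q^*-1}\big),
\end{gather*}
with positive constants such that $a_1+a_2=1$ and $\beta_2=(\widehat W(t)/N)^qa_2$. Since $0<Y\le N$, we have $0<G'\le G$, and so $ce^\sigma\le G\le1$. Consequently $U'$ is locally bounded, $U(-1)\ge c$ and $\beta_1+\beta_2\le C$.

Along a subsequence, the constants converge and $U$ converges in $C^1_{\rm loc}(-\infty,0]$. We keep the notation for the limits. Then $J:=a_1|U'|^{p-1}+a_2|U'|^{q-1}$ satisfies
$$J'+J=\beta_1U^{p-1}+\beta_2U^{q-1},\qquad J\ge c,\qquad \beta_2\ge\Big(\frac{1+2\eps}{q}\Big)^qa_2 .$$
In particular, $U\to\infty$ as $\sigma\to-\infty$. Let $\xi:=-U'/U$. Because $\xi^{q-1}(1-(q-1)\xi)\le q^{-q}$,
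$$\big(JU^{1-q}\big)'\ge\beta_2-JU^{1-q}\big(1-(q-1)\xi\big)\ge\beta_2-a_2q^{-q}-CU^{p-q}.$$
If $\beta_2>0$, the right-hand side has a positive limit at $-\infty$, which is incompatible with $J>0$. Hence $\beta_2=a_2=0$, and
$$(\xi^{p-1})'=\beta_1-\xi^{p-1}\big(1-(p-1)\xi\big).$$
The right-hand side decreases in $\xi$ on $(0,1/p)$. If $\xi'>0$ at a point where $\xi<1/p$, then $(\xi^{p-1})'$ stays above a positive constant for all smaller $\sigma$, which is impossible. As $\xi(0^-)\ge(1+\eps)/q$, we conclude from \eqref{eps} that $\xi\ge(1+\eps)/q$ on $(-\infty,0)$.

It follows that $g_2(t-L/N)/\hat v(t)^{q^*}\to e^{-L}U(-L)^q\ge ce^{\eps L}$ for each $L>1$. On the other hand, $e_2(t)\le(N/\widehat W(t))^q\hat v(t)^{q^*}\le C\hat v(t)^{q^*}$. The constants depend neither on $L$ nor on the sequence, so a large $L$ has the required property.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T1}}]
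Take $\alpha$ from Lemma~\ref{L.high}. By Lemma~\ref{L.crit}, it suffices to show that $R(\alpha)=\infty$ for large $N$. If $R(\alpha)<\infty$, then \eqref{id} gives
\begin{equation}\label{cross}
\int e_2>\int g_2,
\end{equation}
where the integrals are over $(-\infty,\ln R(\alpha))$.

Define $\vartheta$ by $1-2\vartheta=\big(\frac{1+\eps}{1+2\eps}\big)^q$, and let $S:=\{t:\widehat W\ge(1+2\eps)\kappa_2\}$. At the points of $S$ where $X<(1+\eps)\kappa_2$, we have $\widehat W=W_2$, and so $e_2\le(1-2\vartheta)g_2$ by \eqref{dens}. At the other points of $S$, Lemma~\ref{L.blow} applies. Hence
$$\int_Se_2\le(1-\vartheta)\int g_2 .$$

Let $g_*:=((1+2\eps)\kappa_2)^{qN/(q+b)}\geq1$. Since $g_2=W_2^{qN/(q+b)}$ and $\dot g_2\le Ng_2$, Lemma~\ref{L.high} gives
$$\int g_2\ge\frac1N\sup g_2\ge\frac{e^{cN}}{N}g_* .$$
Outside $S$ we have $e_2\le Cg_*$, so the points outside $S$ with $|t|\le N^2$ contribute at most $CN^2g_*$ to $\int e_2$. The range $t>N^2$ contributes $o(1)$, because there $e_2\le e^{CN\ln N-q\delta t}$ by \eqref{rel} and Lemma~\ref{L.shoot}(ii), and $\delta\geq cN$. Since $Z>0$, the range $t<-N^2$ contributes at most $\int_{-\infty}^{-N^2}(g_1+g_2)\le e^{CN-N^3}$. Altogether, $\int e_2\le(1-\vartheta+o(1))\int g_2$. This contradicts \eqref{cross}.
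\end{proof}

\subsection{The case of close exponents}
In this subsection $N$ and $p$ are fixed and $\delta$ is small, which is equivalent to $q+b-p$ being small. The constants $c,C>0$ depend only on $N$ and $p$. The numbers $q-p$, $b$ and $q^*-p^*$ are $O(\delta)$, and $p^*-q\ge c$.

Let $v:=\max\{v_1,v_2\}$. It equals $v_1$ for $t\ge0$ and $v_2$ for $t\le0$, and $v\le C$ by Lemma~\ref{L.shoot}(ii). We have
$$Y\big(v_1^pX^{p-1}+v_2^qX^{q-1}\big)=v_1^{p^*}+v_2^{q^*}.$$
As in \cite{HH}, the gap between $q$ and $p^*$ turns this balance into a lower bound:
\begin{equation}\label{quantum}
v\ge c\quad\text{whenever }X,Y\ge\kappa_1/2.
\end{equation}

\begin{lemma}\label{L.center}
There is $c_1>0$ such that, for small $\delta$, every $u^\alpha$ satisfies \eqref{T} on $(0,R(\alpha))$. Moreover, $\dot X$ has the sign of $Y-\kappa_1$ wherever $X=\kappa_1$.
\end{lemma}
\begin{proof}
Write $z:=(X,Y)$ and $z_i:=(\kappa_i,\kappa_i)$. If $|X-\kappa_1|\le c_1$, then \eqref{sys} gives $\dot X=\frac{\kappa_1}{p-1}(Y-\kappa_1)+O(c_1+\delta)$. So it suffices to prove that $|z-z_1|\ge\rho_0$ along $u^\alpha$, with $\rho_0>0$ depending only on $N$ and $p$.

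For frozen $(\theta,\phi)\in[0,1]^2$, system \eqref{sys} has an equilibrium $\zeta(\theta,\phi)$, determined by
$$(m-1)X+Y=N-m-b\theta,\qquad(\ell-1)X+Y=N.$$
We have $\zeta(0,0)=z_1$, $\zeta(1,1)=z_2$ and $|\nabla\zeta|\le C\delta$. Let $f(\xi;\theta,\phi)$ be the frozen vector field at the point $\zeta+\xi$. It vanishes at $\xi=0$, and therefore $|\partial_\theta f|+|\partial_\phi f|\le C\delta|\xi|$ for small $\xi$. The frozen systems with $(\theta,\phi)=(0,0)$ and $(1,1)$ have the first integrals
$$V_1=\frac{(X^{p-1}Y)^{N/p}}{Y}\Big(\frac X{p'}+\frac Y{p^*}-\kappa_1\Big),\qquad V_2=\frac{(X^{q-1}Y)^{N/(q+b)}}{Y}\Big(\frac X{q'}+\frac Y{q^*}-\kappa_2\Big),$$
respectively. Indeed, in each case the two factors have logarithmic derivatives $Y-X$ and $X-Y$. The function $\ln(-V_i)$ has a critical point at $z_i$ with negative definite Hessian. Hence $\widetilde V_i(\xi):=V_i(z_i+\xi)-V_i(z_i)$ satisfies
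$$c|\xi|^2\le\widetilde V_i\le C|\xi|^2,\qquad|\nabla\widetilde V_i|\le C|\xi|\qquad\text{for }|\xi|\le2\rho,$$
where $\rho\in(0,\kappa_1/4)$ does not depend on $\delta$.

Suppose that $|z(t_0)-z_1|<\rho_0<\rho$. Since $X\to0$ at $-\infty$, there is $t'<t_0$ such that $|z-z_1|\le\rho$ on $[t',t_0]$, with equality at $t'$. On this interval $c\le v\le C$ by \eqref{quantum}. Thus \eqref{rel} gives
$$\theta+\phi\le Ce^{-\delta t}\ \text{ for }t\ge0,\qquad (1-\theta)+(1-\phi)\le Ce^{\delta t}\ \text{ for }t\le0.$$
The ratios $\theta/(1-\theta)=r^{-b}|u'|^{q-p}$ and $\phi/(1-\phi)=u^{q^*-p^*}$ have logarithmic derivatives $O(\delta)$ there. Hence $|\dot\theta|+|\dot\phi|\le C\delta e^{-\delta|t|}$.

Let $\xi:=z-\zeta(\theta,\phi)$. For $t\ge0$ we obtain $|\dot\xi-f(\xi;0,0)|\le C\delta e^{-\delta t}(|\xi|+\delta)$, and so
$$\Big|\frac{\diff}{\diff t}\ln\big(\widetilde V_1(\xi)+\delta^2\big)\Big|\le C\delta e^{-\delta|t|}.$$
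For $t\le0$ the same holds with $\widetilde V_2$. The integral of the right-hand side over $\R$ does not depend on $\delta$. Therefore $|\xi(t')|\le C(|\xi(t_0)|+\delta)$, that is, $\rho\le C(\rho_0+\delta)$. This is false if $\rho_0$ and $\delta$ are small.
\end{proof}

We call a local maximum point of $v_1$ a \emph{peak}. By \eqref{T} and the bound on $v_1$, the function $v_1$ cannot increase up to $t=\ln R(\alpha)$. So its local minimum points divide $(-\infty,\ln R(\alpha))$ into intervals, called \emph{cells}, each of which contains exactly one peak. We take $\delta$ so small that
\begin{equation}\label{small}
q\delta<c_1/8,\qquad\kappa_1\big(1/q'+1/p^*\big)<\kappa_2 .
\end{equation}
Let $I$ be the cell of a peak $T$. By Lemma~\ref{L.center} and \eqref{quantum},
\begin{equation}\label{cell}
c\le v(T)\le C,\qquad v_i(t)\le Cv_i(T)e^{-c_1|t-T|/2}\quad\text{for }t\in I,\ i=1,2.
\end{equation}
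Since $|\dot X|\le C$ in the strip, the crossing at $T$ takes a time at least $c$. Hence
\begin{equation}\label{mass}
\int_Ie_1\ge cv_1(T)^p,\quad\int_Ie_2\ge cv_2(T)^q,\quad\int_Ig_1\le Cv_1(T)^{p^*},\quad\int_Ig_2\le Cv_2(T)^{q^*}.
\end{equation}
At the minimum point $\tau$ between consecutive peaks $T<T'$ we have $Y<X=\kappa_1$ and $Z\le Cv$. Since $0\le H\le Z(X/q'+Y/p^*)$, we deduce from \eqref{small} and \eqref{cell} that
\begin{equation}\label{valley}
-Ce^{-c_1(T'-T)/4}\le H_1(\tau)\le H_2(\tau)<0.
\end{equation}

\begin{lemma}\label{L.peaks}
There is $T_0>0$, independent of $\alpha$, such that the following holds for every peak $T$.
\begin{itemize}
\item[(i)] If $T\ge T_0$ and there is no peak in $(T/2,T)$, then $T$ is the last peak.
\item[(ii)] If $T\le-T_0$, then there is a peak in $(T,T/2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $(\tau,\tau')$ be the cell of $T$.

(i) We have $H_1(\tau)\ge-Ce^{-c_1T/8}$, either by \eqref{valley} or because $\tau=-\infty$. Also $v_2(T)$ is comparable to $e^{-\delta T}$. If $T$ is not the last peak, then \eqref{id}, \eqref{mass} and \eqref{valley} yield
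$$0>H_1(\tau')\ge-Ce^{-c_1T/8}+\delta\big(ce^{-q\delta T}-Ce^{-q^*\delta T}\big).$$
By \eqref{small}, this fails for large $T$.

(ii) Suppose that there is no such peak. Then $H_2(\tau')\ge-Ce^{c_1T/8}$. This follows from \eqref{valley} if there is a later peak, from $Z(\tau')=0$ if $\tau'=\ln R(\alpha)<\infty$, and from Lemmas~\ref{L.fin} and \ref{L.weak} if $\tau'=\infty$. Moreover, $H_2(\tau)\le0$ and $v_1(T)$ is comparable to $e^{\delta T}$. Thus
$$-Ce^{c_1T/8}\le H_2(\tau')\le\delta\big(Ce^{p^*\delta T}-ce^{p\delta T}\big),$$
which fails for large $-T$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T2}}]
Let $n(\alpha)\in\{1,2,\dots,\infty\}$ be the number of peaks of $u^\alpha$, and let $T_1$ be the first one. By \eqref{cell} and Lemma~\ref{L.shoot}(iii), $X(t)\le Ce^{-c(T_1-t)}$ for $t\le T_1$. Hence $c\alpha\le u\le\alpha$ at $T_1$, and
$$c\le\alpha\max\{e^{\kappa_1T_1},e^{\kappa_2T_1}\}\le C.$$
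So $T_1\to\infty$ as $\alpha\to0$, and $T_1\to-\infty$ as $\alpha\to\infty$. Lemma~\ref{L.peaks}(i) gives $n(\alpha)=1$ for small $\alpha$. Repeated use of Lemma~\ref{L.peaks}(ii) gives $n(\alpha)\to\infty$ as $\alpha\to\infty$.

By \eqref{T}, the function $n$ is lower semicontinuous, and it is finite and locally constant on $\mathcal C$. Therefore
$$\alpha_k:=\inf\{\alpha:n(\alpha)\ge k+1\}\in(0,\infty)$$
satisfies $n(\alpha_k)\le k$ and $R(\alpha_k)=\infty$. By Lemma~\ref{L.fin}, $u_k:=u^{\alpha_k}$ is a radial solution.

Choose $T^*\ge T_0$ such that all peaks of $u_k$ lie below $T^*/2$. For $\alpha$ near $\alpha_k$, there are exactly $n(\alpha_k)$ peaks in $(-\infty,T^*]$, and they all lie below $T^*/2$. By Lemma~\ref{L.peaks}(i), there is at most one further peak. Thus $k+1\le n(\alpha_k)+1$, and $n(\alpha_k)=k$.

Finally, $\int e_i=\int g_i$ by \eqref{id} and Lemma~\ref{L.weak}. So $\mathcal E(u_k)$ is comparable to $\int(e_1+e_2)=\int(g_1+g_2)$. By \eqref{cell} and \eqref{mass}, this lies between $ck$ and $Ck$.
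\end{proof}

\section{Proof of the Nonexistence Result}\label{Non}

\begin{proof}[\textbf{Proof of Theorem~\ref{T3}}]
Fix $N$ and $p$. Suppose that there is a sequence of pairs $(q,b)$ with $\kappa_2\to0$ for which \eqref{eq} has a nontrivial radial solution $u$. Limits refer to this sequence, and $c,C>0$ depend only on $N$ and $p$. We have $p<q<N$, $q^*\to\infty$ and $\delta\to\kappa_1$. By Lemma~\ref{L.weak} we may assume that $u(0)>0$, and
\begin{equation}\label{two}
\kappa_1Z-H=\delta\int_t^\infty(e_2-g_2),\qquad H-\kappa_2Z=\delta\int_{-\infty}^t(g_1-e_1).
\end{equation}

\emph{Step 1: the last concentration of the $q$-phase.} By \eqref{two}, $\int e_2=\int g_2$. So \eqref{Hardy} forces $\sup v_2^{q^*-q}\ge\kappa_2^q$. Let $t_1$ be the last time at which $v_2^{q^*-q}=\kappa_2^q/2$. Since $q^*=N/\kappa_2$, we have $v_2(t_1)\to1$. For $t\ge t_1$, we have $v_2\le1$, and \eqref{Hardy} and \eqref{two} give
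\begin{equation}\label{out}
g_2\le\tfrac12\kappa_2^qv_2^q,\qquad H\le\kappa_1Z,\qquad Z\ge c\int_t^\infty e_2 .
\end{equation}
By \eqref{rel} and Young's inequality, $\kappa_1Z\le e_1/p'+e_2/q'+C(v_1^p+v_2^q)$. Hence $v_1^{p^*}\le C(v_1^p+1)$, and so $v_1\le C$ on $[t_1,\infty)$. As $v_1=e^{\delta t}v_2$, it follows that $t_1\le C$.

\emph{Step 2: the first concentration of the $p$-phase.} Let $t_3$ be the first time at which $X=\kappa_1/2$. It exists and precedes any zero of $u$, since $v_1\to0$ at infinity. Let $t\le t_3$. By Lemma~\ref{L.shoot}(ii), $g_1+g_2\le NZ\le C$. Also $\dot W_1\ge W_1/2$. Thus
\begin{equation}\label{in}
v_2\le C^{1/q^*}=1+o(1),\qquad W_1\le Ce^{-(t_3-t)/2},\qquad\int_{-\infty}^tg_1\le Cg_1(t).
\end{equation}
The second identity in \eqref{two} gives $ZX/p'\le H\le\kappa_2Z+Cg_1$. So either $X\le2p'\kappa_2$ or $e_1\le ZX\le Cg_1$. By \eqref{dens},
\begin{equation}\label{X}
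X\le C\kappa_2+CW_1\qquad\text{for }t\le t_3 .
\end{equation}
In particular $v_1(t_3)\ge c$, and then $t_3\ge-C$ by \eqref{in}.

By Lemma~\ref{L.shoot}(i), $X\ge c$ on $[t_3,t_3+1]$ as long as $u>0$. So $u$ loses a fixed fraction of its value within this interval. Since $e_2=r^{q\kappa_2}|\dot u|^q$, H\"older's inequality yields
\begin{equation}\label{drop}
\int_{t_3}^\infty e_2\ge c\,v_2(t_3)^q .
\end{equation}

\emph{Step 3: $t_1\to-\infty$.} Otherwise $t_1$ is bounded along a subsequence, and then $|u|\to1$ at $t_1$. Since $|u|\le Ce^{-\kappa_1t}$ for $t\ge t_1$, the value of $|u|$ falls below $1/2$ in bounded time. Hence $\int_{t_1}^\infty e_2\ge c$, and $Z(t_1)\ge c$ by \eqref{out}. Now \eqref{rel} gives $e_1+e_2\ge c$ at $t_1$, so that
$$e^{-Nt_1}H(t_1)\ge\frac1{p^*}+c-o(1).$$
On the other hand, $t_0:=\min\{t_1,t_3\}$ is bounded, $g_1=v_2^{p^*}e^{p^*\delta t}$ and $p^*\delta\to N$. By \eqref{two} and \eqref{in},
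$$e^{-Nt_0}H(t_0)\le e^{-Nt_0}\Big(C\kappa_2+\frac{1+o(1)}{p^*}\,e^{p^*\delta t_0}\Big)=\frac1{p^*}+o(1).$$
This contradicts the monotonicity of $r^{-N}H$.

Thus $t_1\to-\infty$, and eventually $t_1<t_3$. By \eqref{in} and \eqref{X}, $X(t_1)\to0$, and so $Z(t_1)\to0$. From \eqref{out} and \eqref{drop} we conclude that $v_2(t_3)\to0$.

\emph{Step 4: conclusion.} Fix $M>1$. Since $v_2(t_1)\to1$ and $v_2(t_3)\to0$, there is eventually a last time $t_2\in(t_1,t_3)$ at which $v_2=Mv_2(t_3)$. Then
\begin{equation}\label{M}
\ln M=\int_{t_2}^{t_3}(X-\kappa_2)\le\int_{t_2}^{t_3}X.
\end{equation}
By \eqref{out} and \eqref{drop},
\begin{equation}\label{ZM}
Z\ge cM^{-N}v_2^q\qquad\text{on }[t_2,t_3].
\end{equation}
We claim that $\liminf\int_{t_2}^{t_3}X\le C$, with $C$ independent of $M$. If $t_3-t_2$ is bounded along a subsequence, this follows from \eqref{in} and \eqref{X}.

Let $t_3-t_2\to\infty$, and set $P:=Z/v_1^p\ge X^{p-1}$. By \eqref{in} and \eqref{X}, $X(t_2)\to0$. So $v_2^qX^{q-1}=o(Z)$ at $t_2$ by \eqref{ZM}, and eventually $P(t_2)\le2X(t_2)^{p-1}\le1$. On $[t_2,t_3]$ we have $g_2=o(Z)$ uniformly, by \eqref{out} and \eqref{ZM}. As $\dot Z\le g_1+g_2$ and $X\le\kappa_1/2$, we get
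$$\dot P\le W_1^p-\frac{p\kappa_1}{4}P .$$
Since $W_1$ increases, $P(t)\le e^{-p\kappa_1(t-t_2)/4}+CW_1(t)^p$. By \eqref{in},
$$X(t)\le Ce^{-c(t-t_2)}+Ce^{-c(t_3-t)}\qquad\text{on }[t_2,t_3],$$
and the claim follows. For large $M$ it contradicts \eqref{M}.
\end{proof}

\end{document}
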